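\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\li}{li}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
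\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Frequent hypercyclicity and universality of Selberg zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Selberg zeta function of every cofinite Fuchsian group, arithmetic or not, is universal in the sense of Voronin in the strip $5/6<\re s<1$. This follows from a criterion for a given Dirichlet series to be a frequently hypercyclic vector of the semigroup of vertical translations. The criterion allows rational relations among the frequencies, and for the lengths of closed geodesics it can be checked by Galois theory. We also obtain the wider strip $19/24<\re s<1$ for the modular group, universality for compact quotients of rank one symmetric spaces and for convex cocompact surfaces, and joint universality for groups with distinct trace fields.
\end{abstract}

\maketitle

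\section{Introduction}

The universality of the Riemann zeta function was discovered by Voronin \cite{Vo}: its vertical translates approximate every zero-free holomorphic function on small discs in the right half of the critical strip. Bagchi \cite{Ba} gave a probabilistic proof, which has since been adapted to many Dirichlet series (see \cite{Ma} for a survey).

We write $s=\sigma+it$. The \emph{lower density} of a measurable set $A\subset[0,\infty)$ is $\liminf_{T\to\infty}\operatorname{meas}(A\cap[0,T])/T$, and that of a subset of $\N$ is defined by counting. Functions $Z_1,\dots,Z_r$ are \emph{jointly universal} in a vertical strip $D$ if the following holds. Let $K_\nu\subset D$ be compact sets with connected complement, let $f_\nu$ be continuous and zero-free on $K_\nu$ and holomorphic in its interior, and let $\varepsilon>0$. Then the set of $\tau\ge0$ such that
\begin{equation}\label{eq:univ}
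\max_{\nu\le r}\ \max_{s\in K_\nu}\abs{Z_\nu(s+i\tau)-f_\nu(s)}<\varepsilon
\end{equation}
has positive lower density. For $r=1$ we say \emph{universal}. Only large $\tau$ matter, so singularities on the real axis are harmless. The universality is \emph{discrete} if, for every $\delta>0$, the set of $n\in\N$ for which $\tau=n\delta$ satisfies \eqref{eq:univ} has positive lower density.

The Selberg zeta function of a cofinite Fuchsian group $\Gamma$ is the meromorphic continuation of
\[
Z_\Gamma(s)=\prod_{\gamma}\prod_{n\ge0}\bigl(1-e^{-(s+n)\ell(\gamma)}\bigr),\qquad\sigma>1,
\]
where $\gamma$ runs over the primitive hyperbolic conjugacy classes and $\ell(\gamma)$ is the length of the corresponding closed geodesic. Drungilas, Garunk\v{s}tis and Ka\v{c}\.{e}nas \cite{DGK} proved that $Z_\Gamma$ is universal for the modular group, in a strip whose left edge is near $0.85$. Mishou \cite{Mi} obtained joint universality for principal congruence subgroups. Hashimoto \cite{Ha} treated subgroups of the modular group and cocompact groups derived from quaternion algebras, and reached the strip $5/6<\sigma<1$ for the modular group.

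These groups are arithmetic, and the proofs use that the numbers $e^{\ell(\gamma)}$ are units of real quadratic fields. For a general surface there is no such description of the lengths, of their multiplicities, or of the rational relations among them. As far as we know, the problem of the universality of $Z_\Gamma$ has remained open for non-arithmetic groups, and also in dimension greater than two.

The problem belongs naturally to linear dynamics. Let $(T_\tau)_{\tau\ge0}$ be a $C_0$-semigroup on a Fr\'echet space. A vector $x$ is \emph{frequently hypercyclic} for it if $\{\tau:T_\tau x\in O\}$ has positive lower density for every non-empty open set $O$. The definition for the powers of one operator is analogous. Sourmelidis \cite{So} observed that the following result of Conejero, M\"uller and Peris \cite{CMP} turns continuous universality theorems into discrete ones.

\begin{proposition}\label{pr:cmp}
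A frequently hypercyclic vector of a $C_0$-semigroup on a Fr\'echet space is frequently hypercyclic for each operator $T_\delta$, $\delta>0$.
\end{proposition}

Mangino and Peris \cite{MP} construct frequently hypercyclic vectors as series of integrals over unit intervals, under a Pettis integrability assumption. They verify it by integrating a field of eigenvectors. Both the density and the integrability that they need are then decided one functional at a time, from a scalar Fourier transform. Our argument has some resemblance to this scheme, but concerns a vector that is given in advance. The series $\sum_\gamma e^{-s\ell(\gamma)}$ is the integral of the eigenvector field $x\mapsto e^{-xs}$ of the vertical translations against the counting measure of the lengths. Its pieces over unit intervals are summable in mean square. On the other hand, the field is integrable against \emph{no} non-zero functional, and this yields density.

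The purpose of this paper is to settle the problem in this way. In Section 2 we prove a criterion in which the usual linear independence of the frequencies is replaced by a partition into independent sparse classes. Its probabilistic part follows Bagchi. In Section 3 we produce the partition from the Galois action on the numbers $e^{\ell(\gamma)}$, a point of view due to Prasad and Rapinchuk \cite{PR09}. We deduce that $Z_\Gamma$ is universal in $5/6<\sigma<1$ for \emph{every} cofinite Fuchsian group, and in $19/24<\sigma<1$ for the modular group, and we treat compact quotients of all rank one symmetric spaces (Theorem \ref{th:main}). Theorem \ref{th:joint} gives joint universality. An appendix collects the results on closed geodesics and algebraic groups that we quote, together with a lemma on random series.

\section{Frequent Hypercyclicity Criterion for Dirichlet series}

Fix $0<\theta<h$ and set
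\[
D=\{s:h-\theta/2<\sigma<h\},\qquad D^+=\{s\in D:t>0\}.
\]
The translations $T_\tau f=f(\cdot+i\tau)$, $\tau\ge0$, form a $C_0$-semigroup on the Fr\'echet space $H(D^+)$ of holomorphic functions. The functions $e_x(s)=e^{-xs}$ satisfy $T_\tau e_x=e^{-i\tau x}e_x$. By a \emph{rectangle} we mean an open rectangle $U$ with sides parallel to the axes and $\overline U\subset D^+$. We denote by $\cH$ the closure of the polynomials in $L^2(U)$.

Let $\cL\subset(0,\infty)$ have finitely many points in each bounded interval, and let $V$ be its span over $\Q$. A function $m:\cL\to[0,\infty)$ is \emph{admissible} if there are numbers $h=s_0>s_1\ge\dots\ge s_q>0$ such that
\begin{equation}\label{eq:adm}
E(x):=\sum_{\ell\le x}\ell\,m(\ell)-\sum_{p=0}^q\frac{e^{s_px}}{s_p}
\quad\text{satisfies}\quad
\int_n^{n+1}\abs{E(x)}^2dx\ll e^{2(h-\theta)n}.
\end{equation}
In that case
\begin{equation}\label{eq:short}
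\sum_{x\le\ell\le x+1/n}m(\ell)\ll n^{-2}e^{hn}\qquad(n\le x\le n+1).
\end{equation}
To see this, bound the sum of $\ell\,m(\ell)$ over $[x,x+1/n]$ by the sum over $(x-y,x+1/n+y]$, and average over $0<y<1/n$. The result is $O(n^{-1}e^{hn}+n^{1/2}e^{(h-\theta)n})$. In particular $F_m=\sum_\ell m(\ell)e_\ell$ converges for $\sigma>h$.

Fix a smooth $w\ge0$, supported in $[-1,1]$, with $\sum_{n\in\Z}w(x-n)=1$. Put $W_N(x)=\sum_{n\le N}w(x-n)$ and $F_m^N=\sum_\ell m(\ell)W_N(\ell)e_\ell$, which is a finite sum.

\begin{lemma}\label{le:mean}
If $m$ is admissible, then $F_m$ extends holomorphically to $\{\sigma>h-\theta,\ t>0\}$. Moreover:
\begin{itemize}
\item[(a)] $\sum_\ell m(\ell)^2e^{-2\sigma\ell}<\infty$ for $\sigma>h-\theta/2$;
\item[(b)] for every rectangle $U$,
\[
\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\norm{T_\tau(F_m-F_m^N)}_{L^2(U)}^2\,d\tau=0 .
\]
\end{itemize}
\end{lemma}

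\begin{proof}
For $n\ge2$ let $B_n=\sum_\ell m(\ell)w(\ell-n)e_\ell$. Integration by parts gives $B_n=A_n+E_n$, where
\[
A_n(s)=\sum_p\int w(x-n)e^{(s_p-s)x}\frac{dx}{x},\qquad
E_n(s)=-\int E(x)\frac{d}{dx}\Bigl(\frac{w(x-n)e^{-sx}}{x}\Bigr)dx .
\]
For $\sigma>h$ and $N\ge1$ we have $F_m-F_m^N=\sum_{n>N}A_n+\sum_{n>N}E_n$. The second series converges locally uniformly in $\sigma>h-\theta$, because $E_n(s)\ll(1+\abs s)e^{(h-\theta-\sigma)n}$ for bounded $\sigma$.

The first series equals $\sum_p\int(1-W_N(x))e^{(s_p-s)x}dx/x$. The part of the integral over $[N,N+1]$ is entire and tends to $0$ as $t\to\infty$. In the remaining part we put $z=s-s_p$, $x_0=N+1$, and rotate the path:
\[
\int_{x_0}^\infty e^{-zx}\frac{dx}{x}=-ie^{-zx_0}\int_0^\infty\frac{e^{izy}}{x_0-iy}\,dy\qquad(\re z>0,\ \im z>0).
\]
Hence $\sum_{n>N}A_n$ extends to $t>0$ and tends to $0$ as $t\to\infty$, uniformly for bounded $\sigma$. This proves the continuation.

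From now on $\sigma$ stays in a bounded interval. By Plancherel's theorem, for $T\ge1$,
\begin{equation}\label{eq:planch}
\int_\R\abs{A_n(\sigma+it)}^2dt\ll e^{2(h-\sigma)n},\qquad
\int_{-T}^T\abs{E_n(\sigma+it)}^2dt\ll T^2e^{2(h-\theta-\sigma)n}.
\end{equation}
Let $T_n=e^{\theta n}$. Then $\int_{-T_n}^{T_n}\abs{B_n}^2dt\ll e^{2(h-\sigma)n}$. We now use Wiener's majorant argument. The function $k(t)=(1-\abs t/T_n)^+$ has a non-negative Fourier transform, and $B_n$ has non-negative coefficients. Expanding the square, we find
\[
\int k(t-t_0)\abs{B_n(\sigma+it)}^2dt\le\int k(t)\abs{B_n(\sigma+it)}^2dt\qquad(t_0\in\R).
\]
So the integral of $\abs{B_n}^2$ over any interval of length $T_n$ is $O(e^{2(h-\sigma)n})$, and therefore
\begin{equation}\label{eq:Bn}
\frac1T\int_{-T}^T\abs{B_n(\sigma+it)}^2dt\ll e^{(2h-\theta-2\sigma)n}\qquad(T\ge T_n).
\end{equation}
Letting $T\to\infty$ gives $\sum_\ell m(\ell)^2w(\ell-n)^2e^{-2\sigma\ell}\ll e^{(2h-\theta-2\sigma)n}$. Since $\sum_nw(\ell-n)^2\ge1/2$, summing over $n$ proves (a).

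Finally,
\[
\frac1T\int_{-T}^T\abs{E_n(\sigma+it)}^2dt\ll e^{(2h-\theta-2\sigma)n}\qquad\text{for all }T\ge1 .
\]
For $T\le T_n$ this follows from the second bound in \eqref{eq:planch}. For $T\ge T_n$ it follows from \eqref{eq:Bn} and the first bound in \eqref{eq:planch}. Integrate over $U$ and apply Minkowski's inequality. The square root of the upper limit in (b) is then $O(\sum_{n>N}e^{(h-\theta/2-\sigma_1)n})$, where $\sigma_1=\inf_U\sigma>h-\theta/2$. This tends to $0$ as $N\to\infty$.
\end{proof}

We say that $\cL'\subset\cL$ is \emph{large for $m$} if $\sum_{\ell\in\cL'\cap[n,n+1)}m(\ell)\gg e^{hn}/n$ for all large $n$. The next lemma expresses the failure of scalar integrability of the eigenvector field.

\begin{lemma}\label{le:div}
Let $m$ be admissible and let $\cL'$ be large for $m$. Let $U$ be a rectangle, and let $\eta>0$ satisfy $\sup_U\sigma<h-2\eta$. Then, for every non-zero $\varphi\in\cH$,
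\[
\sum_{\ell\in\cL'}m(\ell)e^{-\eta\ell}\abs{\langle e_\ell,\varphi\rangle}=\infty .
\]
\end{lemma}

\begin{proof}
Let $\rho(x)=\langle e_x,\varphi\rangle$ and $b=h-2\eta$. First we show that
\begin{equation}\label{eq:nonint}
\int_0^\infty\abs{\rho(x)}e^{bx}dx=\infty .
\end{equation}
Otherwise $\int_0^\infty\rho(x)e^{zx}dx$ is holomorphic in $\re z<b$. For $\re z<\inf_U\sigma$ it equals the Cauchy transform $\int_U\overline{\varphi(s)}(s-z)^{-1}d\sigma\,dt$, which is holomorphic off $\overline U$ and vanishes at infinity. Since $\{\re z<b\}\setminus\overline U$ is connected, the two functions glue to an entire function, and this function must be zero. Its expansion at infinity shows that $\varphi$ is orthogonal to all polynomials, a contradiction.

Now let $n$ be large and $\kappa=\lfloor n/\sqrt{\log n}\rfloor$. Expand $e^{-ys}$ in powers of $y$. Since $\kappa\log\kappa/n\to\infty$, there is a polynomial $P$ of degree at most $\kappa$ with
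\[
\abs{\rho(n+y)-P(y)}\le e^{-2hn}\qquad(0\le y\le1).
\]
Let $A=\max_{[0,1]}\abs P$. Choose $c$ with $\abs c=1$ such that the real polynomial $Q=\re(cP)$ also satisfies $\max_{[0,1]}\abs Q=A$. Suppose that $A>0$ and let $0<\delta<1$. The set $\{y\in[0,1]:\abs{Q(y)}\le\delta^\kappa A\}$ is a union of at most $2\kappa+1$ intervals, and by Remez's inequality its measure is at most $4\delta$. By \eqref{eq:short}, the $\ell$ for which $\ell-n$ lies in this set have total mass $O((\delta+\kappa/n)e^{hn}/n)$. If $\delta$ is a small constant and $n$ is large, this is less than half of the mass of $\cL'\cap[n,n+1)$. Hence
\[
\sum_{\ell\in\cL'\cap[n,n+1)}m(\ell)\abs{P(\ell-n)}\gg\delta^\kappa n^{-1}e^{hn}A,
\]
and this is trivially true if $A=0$. As $\kappa=o(n)$, we obtain for large $n$
\[
\sum_{\ell\in\cL'\cap[n,n+1)}m(\ell)\abs{\rho(\ell)}\ge e^{(h-\eta)n}\max_{[n,n+1]}\abs\rho-O(e^{-hn}).
\]
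Multiply by $e^{-\eta n}$, sum over $n$ and use \eqref{eq:nonint}.
\end{proof}

\begin{theorem}\label{th:crit}
Let $m_1,\dots,m_r$ be admissible functions on $\cL$. Let $R_1,\dots,R_r$ be Dirichlet series with positive frequencies in $V$, absolutely convergent for $\sigma>h-\theta/2$. Assume that $\cL$ is the disjoint union of sets $\cL_j$, $j\ge0$, possibly empty, satisfying:
\begin{itemize}
\item[(i)] the spans $V_j$ of the $\cL_j$ over $\Q$ form a direct sum;
\item[(ii)] $\sup_{j\ge1}\sum_{\ell\in\cL_j}e^{-\eta\ell}<\infty$ for every $\eta>0$;
\item[(iii)] for each $\nu\le r$, the set $\cL^\nu=\{\ell\notin\cL_0:m_\mu(\ell)=0\text{ for all }\mu<\nu\}$ is large for $m_\nu$.
\end{itemize}
Then $\Phi=(F_{m_\nu}+R_\nu)_{\nu\le r}$ is a frequently hypercyclic vector for the translation semigroup on $H(D^+)^r$.
\end{theorem}

\begin{proof}
Polynomials are dense in $H(D^+)$. Every compact subset of $D^+$ lies in a rectangle $U$, and the $L^2(U)$ norm controls the supremum on it. So we fix $U$, an $r$-tuple $f$ of polynomials and $\varepsilon>0$, and show that $\norm{T_\tau\Phi-f}<5\varepsilon$ on a set of positive lower density. All norms are those of $\cH^r$.

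Choose $\eta>0$ with $\inf_U\sigma-\eta>h-\theta/2$ and $\sup_U\sigma<h-2\eta$. Put $v_\ell=(m_\nu(\ell)e_\ell)_{\nu\le r}$. By Lemma \ref{le:mean}(a),
\begin{equation}\label{eq:l2}
\sum_\ell e^{2\eta\ell}\norm{v_\ell}^2<\infty .
\end{equation}

Let $\chi$ be a random character of the discrete group $V$, distributed according to Haar measure on the compact group $\widehat V$. The variables $\chi(\ell)$ are orthonormal and have mean zero. Thus
\[
F(\chi)=\sum_\ell\chi(\ell)v_\ell,\qquad Y_j=\sum_{\ell\in\cL_j}\chi(\ell)v_\ell
\]
converge in mean square, and $F(\chi)=\sum_{j\ge0}Y_j$. By (i), the restrictions $\chi|_{V_j}$ are independent, and hence so are the $Y_j$. Let $R(\chi)$ be obtained from $(R_\nu)_\nu$ by replacing each $e_x$ with $\chi(x)e_x$. This series converges uniformly on $\widehat V$.

We check the assumptions of Lemma \ref{le:supp} for $(Y_j)_{j\ge1}$. We have $\norm{Y_j}\le d_j:=\sum_{\ell\in\cL_j}\norm{v_\ell}$, and
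\[
d_j^2\le\Bigl(\sum_{\ell\in\cL_j}e^{-2\eta\ell}\Bigr)\Bigl(\sum_{\ell\in\cL_j}e^{2\eta\ell}\norm{v_\ell}^2\Bigr).
\]
So $\sum_{j\ge1}d_j^2<\infty$ by (ii) and \eqref{eq:l2}.

Let $0\ne\varphi\in\cH^r$ and $y_j=\re\langle Y_j,\varphi\rangle$. All elements of $\cL$ are positive, so $\E\bigl(y_j\overline{\chi(\ell)}\bigr)=\frac12\langle v_\ell,\varphi\rangle$ for $\ell\in\cL_j$. Therefore $\abs{\langle v_\ell,\varphi\rangle}\le2\,\E\abs{y_j}$, and (ii) gives
\[
\sum_{\ell\notin\cL_0}e^{-\eta\ell}\abs{\langle v_\ell,\varphi\rangle}\ll\sum_{j\ge1}\E\abs{y_j}.
\]
Let $\nu$ be the largest index with $\varphi_\nu\neq0$. For $\ell\in\cL^\nu$ we have $\langle v_\ell,\varphi\rangle=m_\nu(\ell)\langle e_\ell,\varphi_\nu\rangle$. By (iii) and Lemma \ref{le:div} the left-hand side is infinite. Thus Lemma \ref{le:supp} applies, and $\sum_{j>J}Y_j$ has full support in $\cH^r$ for every $J\ge0$.

Take a finite partial sum $R'$ of $R$ with $\sup_\chi\norm{R(\chi)-R'(\chi)}<\varepsilon$. For some $J$, it depends only on the restrictions of $\chi$ to $V_0,\dots,V_J$. Then $R'(\chi)+\sum_{j\le J}Y_j$ is independent of $\sum_{j>J}Y_j$, so $F(\chi)+R'(\chi)$ has full support. Consequently
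\[
\beta:=\mathbb P\bigl(\norm{F(\chi)+R(\chi)-f}<2\varepsilon\bigr)>0 .
\]

The finite sums $F^N(\chi)=\sum_\ell W_N(\ell)\chi(\ell)v_\ell$ converge to $F(\chi)$ in mean square. So, for large $N$, the open set
\[
O_N=\{\chi\in\widehat V:\norm{F^N(\chi)+R(\chi)-f}<3\varepsilon\}
\]
has measure greater than $\beta/2$. The characters $\chi_\tau(x)=e^{-i\tau x}$ are equidistributed in $\widehat V$ by Weyl's criterion. Hence $\{\tau:\chi_\tau\in O_N\}$ has lower density at least $\beta/2$. On the other hand,
\[
T_\tau\Phi-F^N(\chi_\tau)-R(\chi_\tau)=\bigl(T_\tau(F_{m_\nu}-F^N_{m_\nu})\bigr)_{\nu\le r}.
\]
By Lemma \ref{le:mean}(b), for large $N$ the norm of this difference exceeds $\varepsilon$ only on a set of upper density less than $\beta/4$. So $\norm{T_\tau\Phi-f}<5\varepsilon$ on a set of lower density at least $\beta/4$.
\end{proof}

\begin{corollary}\label{co:univ}
Under the assumptions of Theorem \ref{th:crit}, the functions $Z_\nu=\exp(-F_{m_\nu}-R_\nu)$ are jointly universal in $D$, also in the discrete sense.
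\end{corollary}

\begin{proof}
By Mergelyan's theorem we may assume that $f_\nu$ is a polynomial without zeros on $K_\nu$. Its zeros can be joined to infinity outside $K_\nu$, so it has a holomorphic logarithm near $K_\nu$. By Runge's theorem we may therefore assume that $f_\nu=e^{-P_\nu}$ with $P_\nu$ a polynomial. After a translation by a multiple of $i\delta$ we may also assume that $K_\nu\subset D^+$. The set of $g\in H(D^+)^r$ such that $\max_{K_\nu}\abs{e^{-g_\nu}-f_\nu}<\varepsilon$ for all $\nu$ is then open and non-empty. Apply Theorem \ref{th:crit} and Proposition \ref{pr:cmp}.
\end{proof}

\section{Selberg zeta functions}

Let $\X$ be a rank one symmetric space of non-compact type. Let $\Gamma$ be a discrete subgroup of the identity component of its isometry group, of one of the following types:
\begin{itemize}
\item[(A)] a cofinite subgroup of $\PSL_2(\R)$, where torsion and cusps are allowed;
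\item[(B)] a torsion-free cocompact group, with $\X$ arbitrary;
\item[(C)] a non-elementary, torsion-free, convex cocompact subgroup of $\PSL_2(\R)$.
\end{itemize}
Let $\cL$ be the set of lengths of primitive hyperbolic (loxodromic) conjugacy classes, $m(\ell)$ the number of such classes of length $\ell$, and $h$ their exponential growth rate. In case (A), $h=1$. For $\sigma>h$ the Selberg zeta function is given by
\[
\log Z_\Gamma(s)=-\sum_\gamma\sum_{n\ge1}\frac{e^{-n\ell(\gamma)s}}{n\det(I-P_\gamma^n)},
\]
where $P_\gamma$ is the contracting part of the linear Poincar\'e map of the geodesic. For surfaces $P_\gamma=e^{-\ell(\gamma)}$, and we recover the product in the introduction. In general the eigenvalues of $P_\gamma$ have modulus at most $e^{-a\ell(\gamma)}$, with $a>0$ fixed. Thus
\begin{equation}\label{eq:logZ}
Z_\Gamma=\exp(-F_m-R),
\end{equation}
where $R$ has frequencies $n\ell$ and converges absolutely for $\sigma>\max(h/2,h-a)$.

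We next attach an algebraic object to each length. Let $\mathfrak g$ be the Lie algebra of the isometry group and $d=\dim\mathfrak g$. Using a Chevalley basis, we regard $G=\operatorname{Aut}(\mathfrak g_\C)^\circ$ as a subgroup of $\operatorname{GL}_d$ defined over $\Q$. Since $\Gamma$ is finitely generated, $\Ad\Gamma\subset \operatorname{GL}_d(\cO)$ for some finitely generated ring $\cO\subset\C$, which we may enlarge. Let $k$ be its field of fractions, $\bar k$ the algebraic closure of $k$ in $\C$, and $\cG=\Gal(\bar k/k)$.

If $\gamma$ is hyperbolic, the square of the product of the eigenvalues of $\Ad\gamma$ of modulus greater than $1$ equals
\[
u(\ell):=e^{c\ell},\qquad\ell=\ell(\gamma),
\]
where $c>0$ depends only on $\X$. Hence $u(\ell)$ has degree at most $d!$ over $k$, and both $u(\ell)$ and $u(\ell)^{-1}$ are integral over $\cO$.

Let $M=\bar k^*\otimes_\Z\Q$, and write $[z]$ for the class of $z\in\bar k^*$. The space $M$ is a union of finite-dimensional representations of finite quotients of $\cG$, so it is the direct sum of its isotypic components. The only positive root of unity is $1$. Therefore $\ell\mapsto[u(\ell)]$ extends to an injective $\Q$-linear map $V\to M$.

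\begin{lemma}\label{le:size}
Let $\abs\cdot_v$ be an absolute value on $\bar k$. Then $\bigl|\log\abs{u(\ell)}_v\bigr|\le C(1+\ell)$ for all $\ell\in\cL$, where $C$ depends only on $\Gamma$ and on the restriction of $\abs\cdot_v$ to $k$.
\end{lemma}

\begin{proof}
Let $\norm\cdot_v$ be the maximal row sum norm. It is submultiplicative and bounds the eigenvalues. Since $\ell(\gamma^{-1})=\ell(\gamma)$, it is enough to show that every hyperbolic element of length $\ell$ has a conjugate $\gamma$ with $\log\norm{\Ad\gamma}_v\ll1+\ell$. In cases (B) and (C), some conjugate has word length $O(1+\ell)$ by the \v{S}varc--Milnor lemma, and the bound follows.

In case (A), take a $\Gamma$-invariant family of open horoballs at the cusps, at mutual distance at least $1$. Their complement is $\Gamma K$ for a compact set $K$. After conjugation, the axis of $\gamma$ contains a point $x\in K$. Subdivide $[x,\gamma x]$ by points $x=x_0,\dots,x_J=\gamma x$ of $\Gamma K$, with $J\ll1+\ell$, so that each piece either has length at most $1$ or is a chord of a horoball. Write $x_j\in g_jK$, with $g_0=1$ and $g_J=\gamma$.

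For a short piece, $g_j^{-1}g_{j+1}$ lies in a fixed finite set. The ends of a chord of length $l$ are at horocyclic distance $2\sinh(l/2)$. So for a chord we have $g_j^{-1}g_{j+1}=p^nb$, where $p$ and $b$ lie in a fixed finite set, $p$ is parabolic and $\abs n\ll e^{l/2}$. As $\Ad p$ is unipotent, $\norm{\Ad p^n}_v\ll(1+\abs n)^2\ll e^{l}$. Multiplying these bounds gives $\norm{\Ad\gamma}_v\le C^Je^{\ell}$.
\end{proof}

\begin{lemma}\label{le:count}
For every $\Delta\ge1$ there is a constant $C$ with the following property. If $\cL'\subset\cL$ and all the classes $[u(\ell)]$, $\ell\in\cL'$, are fixed by one subgroup $\cG'\subset\cG$ of index at most $\Delta$, then
\[
\#\{\ell\in\cL':\ell\le x\}\le C(1+x)^C\qquad(x\ge0).
\]
\end{lemma}

\begin{proof}
By Noether normalization, there are $N\ge1$ and algebraically independent elements $z_1,\dots,z_n$, $n\ge0$, such that $\cO[1/N]$ is integral over $\cO_0=\Z[1/N][z_1,\dots,z_n]$. Let $k_0$ be the field of fractions of $\cO_0$. Let $S$ consist of the following absolute values on $k_0$: the exponential of the total degree, the $p$-adic Gauss norms for $p\mid N$, and the complex modulus. Extend each of them to $\bar k$, and put
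\[
\Lambda(z)=\bigl(\log\abs{\omega z}_v\bigr)_{v\in S,\ \omega\in\Gal(\bar k/k_0)},\qquad z\in\bar k^*.
\]
This vector depends only on $[z]$. For $z=u(\ell)$ with $\ell\in\cL'$, its coordinate $(v,\omega)$ depends only on $v$ and on the coset $\omega\cG'$. So we may regard these vectors as points of $\R^e$, with $e\le\Delta[k:k_0]\,\#S$. The absolute values $\abs{\omega(\cdot)}_v$ have only finitely many restrictions to $k$. Hence Lemma \ref{le:size} gives $\norm{\Lambda(u(\ell))}_\infty\ll1+\ell$.

Let $B$ bound the degrees over $k_0$ of all quotients $z=u(\ell)/u(\ell')$ with $\ell,\ell'\in\cL$. Suppose that such a quotient satisfies $\norm{\Lambda(z)}_\infty<1/B$. It is integral over the integrally closed ring $\cO_0$, so the coefficients of its minimal polynomial lie in $\cO_0$. They are elementary symmetric functions of the conjugates of $z$. Thus they have absolute value less than $\exp(1)$ at the non-archimedean $v\in S$, and modulus at most $2^B\exp(1)$. It follows that they have degree zero, so they belong to $\Z[1/N]$, and that they are bounded with bounded denominators. Therefore $z$ lies in a finite set which does not depend on $\cL'$.

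Consequently each cube of side $1/(2B)$ in $\R^e$ contains $\Lambda(u(\ell))$ for only a bounded number of $\ell\in\cL'$. The points with $\ell\le x$ are covered by $O((1+x)^e)$ such cubes.
\end{proof}

\begin{proposition}\label{pr:part}
The set $\cL$ has a partition that satisfies conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{th:crit}, and for which $\cL\setminus\cL_0$ is large for $m$. If $\dim\X\le3$, one can take $\cL_0=\emptyset$. The union of the sets of lengths of finitely many groups of type {\rm(A)} also has a partition satisfying {\rm(i)} and {\rm(ii)} with $\cL_0=\emptyset$.
\end{proposition}

\begin{proof}
Suppose first that $\dim\X\le3$, so that $\Gamma\subset\PSL_2(\C)$. We may assume that $\cO$ is stable under complex conjugation and contains the entries of the lifts of $\Gamma$ to $\operatorname{SL}_2(\C)$. A hyperbolic element of length $\ell$ has a multiplier $\lambda$ with $\lambda+\lambda^{-1}\in k$ and $\lambda\bar\lambda=e^{2\ell}$.

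For an extension $L/k$ of degree at most $2$, let $M_L\subset M$ be the isotypic component of the character $\cG\to\{\pm1\}$ whose kernel is $\Gal(\bar k/L)$. If $L=k(\lambda)$, then $[\lambda]\in M_L$ and $[\bar\lambda]\in M_{L^*}$, where $L^*$ is the complex conjugate field. Hence
\[
[u(\ell)]\in M_L+M_{L^*}.
\]
Two pairs $\{L,L^*\}$ are either equal or disjoint. So these subspaces form a direct sum, and each $[u(\ell)]$, being non-zero, lies in exactly one of them. This defines the classes $\cL_j$, $j\ge1$, and proves (i). Each class is fixed by a group $\Gal(\bar k/LL^*)$ of index at most $4$, so (ii) follows from Lemma \ref{le:count}. The set $\cL$ is large for $m$ by Theorem \ref{th:pgt}. For finitely many groups of type (A) we use one ring $\cO$ for all of them, and Lemmas \ref{le:size} and \ref{le:count} and the argument just given apply unchanged.

Now let $\dim\X>3$. Then $\Gamma$ is of type (B) and $\mathfrak g_\C$ is simple. Denote its rank by $b$. For $\gamma\in\Gamma\setminus\{1\}$, let $M(\gamma)\subset M$ be the span of the classes of the eigenvalues of $\Ad\gamma$. It contains $[u(\ell(\gamma))]$. It is stable under $\cG$, which acts on it through a quotient of order at most $d!$. Its dimension is at most $b$, because $\Ad\gamma$ is semisimple and so lies in a maximal torus of $G$.

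For each irreducible representation $\pi$ of $\cG$ over $\Q$ of dimension $b$, form the class of those $\ell\in\cL$ for which $[u(\ell)]$ lies in the $\pi$-isotypic component of $M$. Let $\cL_j$, $j\ge1$, be the non-empty classes, and let $\cL_0$ consist of the remaining lengths.

The module generated by $[u(\ell)]$ has dimension at most $b$. If it has an irreducible constituent of dimension $b$, it is irreducible and $\ell\notin\cL_0$. Thus $\cL_0$ is mapped into the sum of the isotypic components of the representations of dimension less than $b$, and (i) holds. If the class of $\pi$ is non-empty, then $\pi$ occurs in some $M(\gamma)$, so $\ker\pi$ has index at most $d!$. Lemma \ref{le:count} gives (ii).

It remains to show that $\cL\setminus\cL_0$ is large. By the Borel density theorem, $\Ad\Gamma$ is Zariski dense in $G$. By Theorem \ref{th:generic}, there is a coset of a normal subgroup of finite index in $\Gamma$ that consists of $k$-generic elements. Let $\gamma$ be such an element and let $\mathbf T$ be the maximal torus containing $\Ad\gamma$. The map $\xi\mapsto[\xi(\Ad\gamma)]$ is a $\cG$-equivariant surjection from $X^*(\mathbf T)\otimes\Q$ onto $M(\gamma)\ne0$. The Weyl group acts irreducibly on $X^*(\mathbf T)\otimes\Q$, and hence so does $\cG$. So $M(\gamma)$ is irreducible of dimension $b$. If $\gamma$ is primitive, this means that $\ell(\gamma)\in\cL\setminus\cL_0$. Theorem \ref{th:cheb} completes the proof.
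\end{proof}

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item For every cofinite Fuchsian group $\Gamma$, the function $Z_\Gamma$ is universal in the strip $5/6<\sigma<1$.
\item For $\Gamma=\PSL_2(\Z)$, it is universal in the strip $19/24<\sigma<1$.
\item For every $\Gamma$ of type {\rm(B)} or {\rm(C)}, there is $h_0<h$ such that $Z_\Gamma$ is universal in the strip $h_0<\sigma<h$.
\end{enumerate}
In all cases discrete universality holds as well.
\end{theorem}

\begin{proof}
In case (A), the non-primitive classes contribute $O(x^2e^{x/2})$ to the function $\psi_\Gamma(e^x)$ of Theorem \ref{th:pgt}. So that theorem shows that $m$ is admissible with $h=1$ and any $\theta<1/3$, and with any $\theta<5/12$ for the modular group. In cases (B) and (C), Theorem \ref{th:pgt} and partial summation show that $m$ is admissible for all small $\theta>0$. We take $\theta$ so small that the series $R$ in \eqref{eq:logZ} converges absolutely for $\sigma>h-\theta/2$. In case (A) this is automatic.

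By Proposition \ref{pr:part}, Corollary \ref{co:univ} applies with $r=1$, and $Z_\Gamma$ is universal in $h-\theta/2<\sigma<h$. Every compact subset of the strip in (1) or (2) lies in one of these strips.
\end{proof}

The \emph{trace field} of a Fuchsian group $\Gamma$ is $\Q(\tr\Ad\gamma:\gamma\in\Gamma)$. For a cofinite group it does not change on passing to a subgroup of finite index \cite{Vi}.

\begin{theorem}\label{th:joint}
Let $\Gamma_1,\dots,\Gamma_r$ be cofinite Fuchsian groups with pairwise distinct trace fields. Then $Z_{\Gamma_1},\dots,Z_{\Gamma_r}$ are jointly universal in $5/6<\sigma<1$, also in the discrete sense.
\end{theorem}

\begin{proof}
Let $\cL$ be the union of the sets of lengths, and let $m_\nu$ be the multiplicity function of $\Gamma_\nu$. By Proposition \ref{pr:part} and the previous proof, only condition (iii) of Theorem \ref{th:crit} needs to be checked. For $\nu=1$ it is the prime geodesic theorem.

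Number the trace fields $k_\nu$ so that $k_\nu\not\subset k_\mu$ whenever $\mu<\nu$, and fix $\nu>1$. For each $\mu<\nu$ choose an automorphism $\omega_\mu$ of $\C$ that is the identity on $k_\mu$ but not on $k_\nu$. For $\gamma\in\Gamma_\nu$ put
\[
\varrho(\gamma)=(\Ad\gamma,\omega_1\Ad\gamma,\dots,\omega_{\nu-1}\Ad\gamma),\qquad
g_\mu(\gamma)=\tr\Ad\gamma-\omega_\mu(\tr\Ad\gamma).
\]
Each $g_\mu$ is a polynomial function of $\varrho(\gamma)$. Let $\Gamma'\subset\Gamma_\nu$ be the preimage of the identity component of the Zariski closure of $\varrho(\Gamma_\nu)$. It has finite index, so its trace field is $k_\nu$, and no $g_\mu$ vanishes identically on it. The identity component is irreducible. Hence there is $\gamma_0\in\Gamma'$ with $\prod_\mu g_\mu(\gamma_0)\ne0$.

The entries of $\varrho(\Gamma_\nu)$ lie in a finitely generated subring of $\C$. This ring has a maximal ideal that does not contain $\prod_\mu g_\mu(\gamma_0)$, and the residue field is finite. Reducing $\varrho$ modulo this ideal gives a finite quotient of $\Gamma_\nu$. If the image of $\gamma$ in this quotient is conjugate to that of $\gamma_0$, then $g_\mu(\gamma)\ne0$ for all $\mu<\nu$. For hyperbolic $\gamma$ this implies
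\[
1+2\cosh\ell(\gamma)=\tr\Ad\gamma\notin k_\mu,
\]
so $\ell(\gamma)$ is not a length of $\Gamma_\mu$. By Theorem \ref{th:cheb}, the set $\cL^\nu$ is large for $m_\nu$.
\end{proof}

\begin{example}
For a prime $p\ge3$, let $H_p$ be the Hecke group generated by $z\mapsto-1/z$ and $z\mapsto z+2\cos(\pi/p)$. It is non-arithmetic for $p\ge5$. Its trace field is $\Q(\cos(2\pi/p))$, which has degree $(p-1)/2$. So any finitely many of the functions $Z_{H_p}$ are jointly universal in $5/6<\sigma<1$.
\end{example}

\begin{corollary}
Let $\sigma_1<\sigma<\sigma_2$ be a substrip of one of the strips in Theorem \ref{th:main}, and let $\alpha\ne0$. For large $T$, each of the equations $Z_\Gamma(s)=\alpha$ and $Z_\Gamma'(s)=0$ has $\gg T$ solutions with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$.
\end{corollary}

\begin{proof}
Take a closed disc of centre $s_*$ and small radius $\delta$ in the substrip. Approximate $\alpha e^{s-s_*}$, respectively $e^{(s-s_*)^2}$, on this disc. By Cauchy's estimate and Rouch\'e's theorem, each $\tau$ in a set of positive lower density gives a solution within distance $\delta$ of $s_*+i\tau$. One solution accounts for a set of $\tau$ of measure at most $2\delta$.
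\end{proof}

\begin{remark}
The proof of Theorem \ref{th:main} applies equally to the Ruelle product $\prod_\gamma(1-e^{-s\ell(\gamma)})$, since only $R$ changes. We do not claim that the strips are optimal. Any improvement of the mean square error in the prime geodesic theorem widens them. For the modular group, the conjectured error would give $3/4<\sigma<1$. Proposition \ref{pr:part} depends on the algebraic nature of the lengths, and we do not know what happens in variable curvature.
\end{remark}

\section{Appendix}

We gather here the results used above. Let $\pi_\Gamma(x)$ be the number of primitive hyperbolic classes of length at most $x$. Let $\psi_\Gamma(X)$ be the sum of $\ell(\gamma)$ over all pairs $(\gamma,n)$ with $\gamma$ a primitive hyperbolic class, $n\ge1$ and $e^{n\ell(\gamma)}\le X$.

\begin{theorem}[Prime geodesic theorems]\label{th:pgt}
In cases {\rm(A)}, {\rm(B)} and {\rm(C)} one has $\pi_\Gamma(x)\sim e^{hx}/(hx)$. Moreover:
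\begin{enumerate}
\item In case {\rm(A)}, let $1=s_0>s_1\ge\dots\ge s_q>1/2$ correspond to the eigenvalues $s_p(1-s_p)<1/4$ of the Laplacian. Then, for every $\varepsilon>0$,
\[
\frac1A\int_A^{2A}\Bigl|\psi_\Gamma(X)-\sum_p\frac{X^{s_p}}{s_p}\Bigr|^2dX\ll A^{4/3+\varepsilon}.
\]
\item For $\Gamma=\PSL_2(\Z)$, the exponent $4/3$ can be replaced by $7/6$.
\item In cases {\rm(B)} and {\rm(C)}, $\pi_\Gamma(x)=\li(e^{hx})+O(e^{h'x})$ for some $h'<h$.
\end{enumerate}
\end{theorem}

The asymptotic formula in case (A) is due to Selberg and Huber. Part (1) is due to Cherubini and Guerreiro \cite{CG}, and part (2) to Balog, Bir\'o, Harcos and Maga \cite{BBHM}. Part (3) is due to DeGeorge \cite{DG} in case (B) and to Naud \cite{Na} in case (C).

\begin{theorem}[Chebotarev theorem]\label{th:cheb}
Let $\Gamma$ be of type {\rm(A)} or {\rm(B)}, let $Q$ be a finite quotient of $\Gamma$, and let $\mathcal C$ be a conjugacy class of $Q$. The number of primitive hyperbolic classes of length at most $x$ with image in $\mathcal C$ is asymptotic to $(\#\mathcal C/\#Q)\,e^{hx}/(hx)$.
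\end{theorem}

See \cite{Sa} for type (A) and \cite{PP} for type (B). Subtracting the counts at $n$ and $n+1/2$ shows that the lengths of these classes form a set which is large for $m$.

Let $G$ be a connected semisimple group over a field $k$. A regular semisimple element of $G(k)$ is \emph{$k$-generic} if the image of $\Gal(\bar k/k)$ in the automorphism group of $X^*(\mathbf T)$ contains the Weyl group. Here $\mathbf T$ is the maximal torus containing the element, and $X^*(\mathbf T)$ is its group of characters.

\begin{theorem}[Prasad--Rapinchuk \cite{PR03,PR17}]\label{th:generic}
Let $k$ be a finitely generated field of characteristic zero, and let $\Gamma\subset G(k)$ be finitely generated and Zariski dense. Then the $k$-generic elements of $\Gamma$ form a non-empty subset which is open in the profinite topology.
\end{theorem}

The last lemma is a variant of the arguments of Pechersky \cite{Pe} and Bagchi \cite{Ba}. We include the proof.

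\begin{lemma}\label{le:supp}
Let $Y_j$, $j\ge1$, be independent random vectors of mean zero in a separable Hilbert space, with $\norm{Y_j}\le d_j$ and $\sum_jd_j^2<\infty$. If $\sum_j\E\abs{\re\langle Y_j,\varphi\rangle}=\infty$ for every $\varphi\ne0$, then $\sum_jY_j$ lies in each non-empty open set with positive probability.
\end{lemma}

\begin{proof}
Let $S_j$ be the support of the law of $Y_j$, and let $C_j$ be its convex hull. Since $Y_j$ has mean zero, $0\in\overline{C_j}$ and
\[
\sup_{y\in S_j}\re\langle y,\varphi\rangle\ge\tfrac12\,\E\abs{\re\langle Y_j,\varphi\rangle}.
\]
Fix a vector $f$ and $\varepsilon>0$. Choose $J$ with $\sum_{j>J}d_j^2<\varepsilon^2$, and choose any $y_j\in S_j$ for $j\le J$.

The convex sets $\overline{C_{J+1}}+\dots+\overline{C_{J'}}$ increase with $J'$, and no non-zero real functional is bounded above on their union. By the Hahn--Banach theorem the union is dense. So there are $J'>J$ and $c_j\in C_j$ with
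\[
\Bigl\|f-\sum_{j\le J}y_j-\sum_{J<j\le J'}c_j\Bigr\|<\varepsilon .
\]
Write the $c_j$ as the means of independent random points of the sets $S_j$. The sum of their variances is less than $\varepsilon^2$. Hence there are $y_j\in S_j$, $J<j\le J'$, with $\norm{\sum_{J<j\le J'}(y_j-c_j)}<\varepsilon$.

The events $\norm{Y_j-y_j}<\varepsilon/J'$, for $j\le J'$, and $\norm{\sum_{j>J'}Y_j}<\varepsilon$ are independent. Each has positive probability, the last one because the mean square of that sum is less than $\varepsilon^2$. On their intersection, $\norm{\sum_jY_j-f}<4\varepsilon$.
\end{proof}

\end{document}
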